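# Frobenius powers, test ideals and multiplier ideals at all exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández, Teixeira and Witt proved that Frobenius powers, test ideals and multiplier ideals agree at each fixed exponent in $(0,1)$ in large characteristic. We prove agreement at all exponents simultaneously, on a dense set of reductions, for ideals generated by polynomials with arbitrary supports and algebraically independent coefficients. This proves the Mustață–Srinivas conjecture for these ideals. At the origin only the compact Newton faces need to be generic, which gives many new cases over $\mathbb Q$. We also determine the Frobenius powers of every monomial ideal in all large characteristics, and prove two principalization theorems for general members of arbitrary ideals over an algebraically closed field.

## 1. Introduction

We write $\tau(\mathfrak a^t)$ for the test ideal, $\mathfrak a^{[t]}$ for the Frobenius power and $\mathcal J(\mathfrak a^t)$ for the multiplier ideal. The jumps of $t\mapsto\mathfrak a^{[t]}$ are the *critical exponents*, and the least one is $\operatorname{lce}(\mathfrak a)$.

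### 1.1. Previous results

Let $\mathfrak a=(g_1,\dots,g_m)$. The main results of [HTW] are as follows.

* **(A)** [HTW, Theorem 5.3] Let the ambient ring $R$ be an $F$-finite regular domain, and let $G=\sum z_ig_i$ with indeterminates $z_i$. Then $\tau(G^t)=\mathfrak a^{[t]}R[z]$ for $0<t<1$.
* **(B)** [HTW, Theorem 5.14] In a polynomial ring over $\overline{\mathbb F}_p$, fix a point $P\in V(\mathfrak a)$. A general linear combination $f$ of the $g_i$ has $\operatorname{fpt}_P(f)=\operatorname{lce}_P(\mathfrak a)$.
* **(C)** [HTW, Theorems 6.3 and 6.4] For $\mathfrak a\subseteq\mathbb Q[x]_{(x)}$ and *fixed* $t\in(0,1)$, one has $\mathfrak a_p^{[t]}=\tau(\mathfrak a_p^t)=\mathcal J(\mathfrak a^t)_p$ for $p\gg0$. Moreover $\operatorname{lce}(\mathfrak a_p)\to\min\{1,\operatorname{lct}(\mathfrak a)\}$.

The bound on $p$ in (C) depends on $t$. Question 6.6 of [HTW] asks for infinitely many primes that work for all $t\in(0,1)$ at once. The corresponding assertion for test ideals and all $t\ge0$ is the Mustață–Srinivas conjecture [MS, Conjecture 1.2]. In full generality it is equivalent to the weak ordinarity conjecture [MS, Mu].

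For polynomials with prescribed support, the conjecture was proved for diagonal polynomials in [HTW2]. The strongest result I know is Shibuta's theorem of November 2026 [Sh], which treats one polynomial with **affinely independent** exponents. For arbitrary support and very general coefficients, Hernández [He] treated the first jumping number.

The introduction of [HTW] also asks whether the Frobenius powers of every monomial ideal vary uniformly with $p$ modulo a fixed integer. This was proved for diagonal ideals and powers of the maximal ideal in [HTW2]. An algorithm in fixed characteristic appears in [FMMS]. A general treatment was announced in [HTW]. I understand it to use integer programming, but I know of no published version.

### 1.2. New results

For a vector $s$, let $|s|$ be the sum of its coordinates. Inequalities between vectors are coordinatewise.

Fix $a_1,\dots,a_m\in\mathbb N^n$ and a partition $\{1,\dots,m\}=I_1\sqcup\dots\sqcup I_r$ into nonempty blocks. Assume that the $a_i$ within each block are distinct. For nonzero coefficients $\gamma_i$, put
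$$f_j=\sum_{i\in I_j}\gamma_ix^{a_i},\qquad \mathfrak b=(f_1,\dots,f_r).$$
Let $A$ be the matrix with columns $a_i$, and define the $r\times m$ matrix $E$ by $(Es)_j=\sum_{i\in I_j}s_i$. Let $\hat A$ be $A$ stacked above $E$. Let **$D$ be the least common multiple of the nonzero minors of $\hat A$**, of all sizes.

For $u\in\mathbb Z^n_{>0}$ put $\chi_u=x^{u-\mathbf 1}$ and
$$P(u)=\{s\in\mathbb R^m_{\ge0}: As\le u,\ Es\le\mathbf 1\},\qquad \rho(u)=\max_{s\in P(u)}|s|.$$
For real $t$, let $V_t$ be the monomial ideal $(\chi_u:\rho(u)>t)$.

A *compact face* is a set of indices
$$S_\omega=\bigcup_j\Big\{i\in I_j:\ \omega\cdot a_i=\min_{i'\in I_j}\omega\cdot a_{i'}\Big\},\qquad\omega\in\mathbb R^n_{>0}.$$
For $r=1$, it indexes the terms on a compact face of the Newton polyhedron. A polynomial in $z_1,\dots,z_m$ is *$\hat A$-homogeneous* if $\hat Ah$ is the same for all its monomials $z^h$.

**Theorem 1.** *Let $p\equiv1\pmod D$ be prime. There are nonzero $H_p,H_p^\circ\in\mathbb F_p[z]$ with the following properties.*

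1. *$H_p$ is $\hat A$-homogeneous. $H_p^\circ$ is a product of $\hat A$-homogeneous polynomials, each involving only the variables of one compact face.*
2. *Let $k$ be a perfect field of characteristic $p$, and let $\gamma\in(k^*)^m$ satisfy $H_p(\gamma)\ne0$. Then in $k[x]$,*
$$\tau(\mathfrak b^t)=\sum_{l\ge0}\mathfrak b^l\,V_{t-l}\qquad\text{for all }t\ge0.\tag{1}$$
*If also $p>(r-1)D$, then $\mathfrak b^{[t]}=\tau(\mathfrak b^t)=V_t$ for all $0\le t<1$.*
3. *If instead $H_p^\circ(\gamma)\neq0$, the same conclusions hold in the local ring at the origin.*

For $t<1$, the ideal $V_t$ is the test ideal of the term ideal $(x^{a_1},\dots,x^{a_m})$, by [HY, Theorem 6.10]. So for $p\equiv1\pmod D$, a general polynomial with any given support has monomial test ideals at all $t<1$. For these primes, this answers the last question in the introduction of [HTW].

For $S\subseteq\{1,\dots,m\}$, let $L_S$ be the lattice of integer vectors supported in $S$ and killed by $\hat A$. Call $\gamma\in(\mathbb C^*)^m$ *generic on $S$* if the numbers $\gamma^b$, for $b$ in a basis of $L_S$, are algebraically independent over $\mathbb Q$. This holds if the $\gamma_i$ with $i\in S$ are algebraically independent. It holds for every $\gamma$ if $L_S=0$.

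**Theorem 2.** *Let $\gamma\in(\mathbb C^*)^m$. Spread out $\mathfrak b$ and its multiplier ideals over a finitely generated ring $B\subset\mathbb C$ containing the $\gamma_i^{\pm1}$.*

*(a) If $\gamma$ is generic on $\{1,\dots,m\}$, there is a dense set of closed points $\mathfrak q\in\operatorname{Spec}B$ such that*
$$\tau(\mathfrak b_{\mathfrak q}^t)=\mathcal J(\mathfrak b^t)_{\mathfrak q}\ \text{ for all }t\ge0,\qquad \mathfrak b_{\mathfrak q}^{[t]}=\mathcal J(\mathfrak b^t)_{\mathfrak q}\ \text{ for all }0\le t<1.$$

*(b) If $\gamma$ is generic on every compact face, the same holds in the local ring at the origin.*

*In either case, if the relevant lattices $L_S$ are zero, then after localizing $B$, every closed point of characteristic $p\equiv1\pmod D$ works.*

Shibuta's theorem is the case $r=1$, $L_{\{1,\dots,m\}}=0$ of (a). Part (a) allows arbitrary supports and any number of generators.

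Part (b) answers [HTW, Question 6.6] for every $f\in\mathbb Q[x]$ whose exponents are affinely independent *on each compact face separately*. The other terms are unrestricted. An example is $x_1^{d_1}+\dots+x_n^{d_n}+g$, where $g$ is any polynomial whose monomials $x^a$ satisfy $\sum a_i/d_i>1$. I do not prove the conjecture for arbitrary coefficients.

The next theorem replaces the limit in (C) by exact formulas.

**Theorem 3.** *(a) Let $\mathfrak a=(x^{a_1},\dots,x^{a_m})$ be any proper monomial ideal, and define $D$ and $\rho$ using $r=1$. Fix a residue class modulo $D$. There are a finite set $\Omega\subset\mathbb Z_{>0}^n$ and eventually periodic sequences $(c_i(u))_{i\ge1}$ in $\frac1D\mathbb N$, for $u\in\Omega$, such that for all large primes $p$ in the class,*
$$\mathfrak a_p^{[t]}=\Big(\chi_u:\ u\in\Omega,\ \ t<\rho(u)-\sum_{i\ge1}c_i(u)p^{-i}\Big)\qquad(0\le t<1).$$
*Hence these Frobenius powers form a chain of monomial ideals independent of $p$, and the critical exponents in $(0,1)$ are given by fixed rational functions of $p$.*

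*(b) For every nonzero proper ideal $\mathfrak a\subset\mathbb Q[x]$ there is a finite set $\mathcal R\subset\mathbb Q(X)$ such that, for $p\gg0$, every critical exponent of $\mathfrak a_p$ in $(0,1)$ equals $\varphi(p)$ for some $\varphi\in\mathcal R$.*

Part (a) answers the uniformity question of [HTW] for all monomial ideals, with an explicit modulus.

Finally, we extend (A) to coefficients in an algebraically closed field, and (B) to all points at once.

**Theorem 4.** *Let $k$ be algebraically closed of characteristic $p$. Let $\mathfrak a=(g_1,\dots,g_m)\subset k[x_1,\dots,x_n]$ be nonzero and proper, with $\deg g_i\le d$.*

*(a) For $\gamma$ in a dense open subset of $k^m$, the polynomial $f=\sum\gamma_ig_i$ satisfies $\tau(f^t)=\mathfrak a^{[t]}$ for every $t\in[0,1)$ such that $f$ has no $F$-jumping number in $(t-\frac1p,t]$. In particular, equality fails only on a set of measure at most $\binom{n+d}{n}/p$.*

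*(b) For general polynomials $\ell_i$ of degree at most one, $f=\sum\ell_ig_i$ satisfies $\sqrt{\tau(f^t)}=\sqrt{\mathfrak a^{[t]}}$ for all $t\in[0,1)$. Hence $\operatorname{fpt}(f)=\operatorname{lce}(\mathfrak a)$, and $\operatorname{fpt}_P(f)=\operatorname{lce}_P(\mathfrak a)$ for every $P\in V(\mathfrak a)$.*

The length $1/p$ in (a) cannot be reduced, and constants do not suffice in (b). Indeed, take $g_1=y$ and $g_2=x^py$. A general combination is $f=cy(x-\alpha)^p$. For $t<1$ we have $\tau(f^t)=(x-\alpha)^{\lfloor pt\rfloor}$, whereas $\mathfrak a^{[t]}=(1)$.

### 1.3. Sources of the ideas

Choosing multinomial exponents $(p-1)s$ from a rational polytope goes back to [MTW, Example 4.2], and is used in [ST, He, Sh]. With affinely independent support, the resulting terms separate in a Frobenius basis. For general support they do not, and we use a determinant instead.

We prove that this determinant is nonzero by isolating an extreme monomial, as is done for Hasse–Witt matrices [AS]. Its factorization is analogous to Wan's facial decomposition [Wa]. Theorem 3(a) uses the eventual periodicity of integer programs, an idea of Gomory [Go]. Theorems 3(b) and 4(b) are short deductions from (A), using [BMS1, MTW] and [SZ] respectively.

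## 2. Background

Let $R=k[x]$ with $k$ perfect of characteristic $p$. Put $\mathfrak m=(x_1,\dots,x_n)$ and $q=p^e$. Define an additive map $\Phi:R\to R$ by $\Phi(c\chi_{pw})=c^{1/p}\chi_w$ and $\Phi(c\chi_v)=0$ for $v\notin p\mathbb Z^n$. Then $\Phi(g^pg')=g\,\Phi(g')$, and $\Phi^e(I)=I^{[1/q]}$ for every ideal $I$.

For an integer $j=\sum j_ip^i$ written in base $p$, put $\mathfrak b^{[j]}=\prod(\mathfrak b^{j_i})^{[p^i]}$. By the definitions in [BMS1, HTW],
$$\tau(\mathfrak b^t)=\Phi^e(\mathfrak b^{\lceil tq\rceil}),\qquad \mathfrak b^{[t]}=\Phi^e(\mathfrak b^{[\lceil tq\rceil]})\qquad(e\gg0).$$
Both families decrease with $t$, are constant just to the right of each $t$, and commute with localization. For $0\ne f\in\mathfrak b$ we have $\tau(f^t)\subseteq\mathfrak b^{[t]}\subseteq\tau(\mathfrak b^t)$. Also $\tau(f^{j/q})=\Phi^e(f^jR)$ [BMS2, Lemma 2.1].

The identity $\mathfrak b^l\Phi^e(I)=\Phi^e((\mathfrak b^l)^{[q]}I)$ gives
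$$\mathfrak b^l\tau(\mathfrak b^t)\subseteq\tau(\mathfrak b^{l+t}),\qquad \Phi(\mathfrak b^l\tau(\mathfrak b^t))\subseteq\tau(\mathfrak b^{(l+t)/p}),\tag{2}$$
with equalities when $\mathfrak b$ is principal. It also gives
$$\Phi(\mathfrak b^l\,\mathfrak b^{[t]})=\mathfrak b^{[(l+t)/p]}\qquad(0\le l<p,\ 0\le t<1).\tag{3}$$

Besides (A), we use the following published results.

* **(K1)** [HTW, Proposition 3.22] If $\mathfrak b$ has $r$ generators and $0<t<1$, then $\tau(\mathfrak b^{t+(r-1)/(p-1)})\subseteq\mathfrak b^{[t]}$.
* **(K2)** [HY] For fixed $t$, one has $\tau(\mathfrak b_{\mathfrak q}^t)=\mathcal J(\mathfrak b^t)_{\mathfrak q}$ at all closed points of a dense open subset of $\operatorname{Spec}B$.
* **(K3)** [La, §9.6] If $\mathfrak b$ has $r$ generators and $t\ge r$, then $\mathcal J(\mathfrak b^t)=\mathfrak b\,\mathcal J(\mathfrak b^{t-1})$. As usual, models of the multiplier ideals are chosen to satisfy this identity.
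* **(K4)** If $\deg f\le d$, then $\tau(f^t)$ is generated in degrees at most $td$ [BMS1, Proposition 3.2]. So $f$ has at most $\binom{n+d}{n}$ $F$-jumping numbers in $(0,1]$. For fixed $n,d,p$, these lie in a finite set independent of $f$ [HTW, Lemma 5.12].
* **(K5)** [SZ] A general hyperplane section of a strongly $F$-regular pair, locally closed in projective space over an algebraically closed field, is strongly $F$-regular.
* **(K6)** (Bernstein, Kashiwara [Ka]) For a nonconstant polynomial $G$ over $\mathbb Q$ there is an identity $b(s)G^s=\mathcal P(s)G^{s+1}$. Here $\mathcal P(s)$ is a differential operator with polynomial coefficients over $\mathbb Q[s]$, and $b$ is monic with negative rational roots.

## 3. Proof of Theorem 1

By Cramer's rule, the vertices of $P(u)$ lie in $\frac1D\mathbb Z^m$. So $\rho$ takes values in $\Lambda=\frac1D\mathbb Z\cap(0,r]$. It is nondecreasing in $u$. For $\lambda\in\frac1D\mathbb Z$ put
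$$W_\lambda=(\chi_u:\rho(u)\ge\lambda),\qquad\text{so that}\quad V_\lambda=W_{\lambda+1/D}.$$

### Step 1. The upper bound

The inclusion $\subseteq$ in (1) holds for all $p$ and $\gamma$. For $e\gg0$, the ideal $\tau(\mathfrak b^t)$ is spanned by the elements $\Phi^e(f^\kappa\chi_v)$, where $f^\kappa=\prod f_j^{\kappa_j}$ and $|\kappa|=\lceil tq\rceil$. Write $\kappa=q\kappa'+\kappa''$ with $0\le\kappa''_j<q$. Then
$$\Phi^e(f^\kappa\chi_v)=f^{\kappa'}\Phi^e(f^{\kappa''}\chi_v).$$
If $\chi_u$ occurs in the last factor, then $qu=Ah+v$ for some $h\in\mathbb N^m$ with $Eh=\kappa''$. The point $s=h/q$ satisfies $As<u$ and $Es<\mathbf 1$ in every coordinate. Hence $\rho(u)>|s|\ge t-|\kappa'|$, and our element lies in $\mathfrak b^{|\kappa'|}V_{t-|\kappa'|}$.

Since $\rho(a_i+\mathbf 1)\ge1$, we have $\mathfrak b\subseteq V_t$ for $t<1$. So for $t<1$ the right side of (1) equals $V_t$.

### Step 2. A nonzero determinant

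From now on $p\equiv1\pmod D$. Take $\varepsilon=1$ for the global statement and $\varepsilon=-1$ for the local one.

Order the pairs $(\xi,\eta)\in\mathbb R^n\times\mathbb R^r$ lexicographically by $(|\eta|,\varepsilon|\xi|,\xi,\eta)$. Order $\mathbb R^m$ by first comparing $\hat As$ in this order, and then breaking ties lexicographically. Denote both total orders by $\preceq$. They respect addition and positive scaling.

Let $s_u$ be the largest point of $P(u)$. It is a vertex, so $(p-1)s_u$ is integral. Also $|s_u|=\rho(u)$. Put
$$y_u=u-As_u\ge0,\qquad \delta_u=(-y_u,Es_u)=\hat As_u-(u,0).$$
With $F_j=\sum_{i\in I_j}z_ix^{a_i}$, define
$$\Theta_u=F^{(p-1)Es_u}\,\chi_{u+(p-1)y_u}\in\mathbb F_p[z][x].$$
Let $M_{wu}\in\mathbb F_p[z]$ be the coefficient of $\chi_{pw}$ in $\Theta_u$.

Each $F_j$ is raised to a power less than $p$, so no multinomial coefficient vanishes. Thus $z^h$ occurs in $M_{wu}$ exactly when
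$$h\in\mathbb N^m,\qquad Eh=(p-1)Es_u,\qquad Ah+u+(p-1)y_u=pw.\tag{4}$$
For such $h$, the point $s'=(h+s_u)/p$ satisfies
$$Es'=Es_u,\qquad As'=w-y_u.\tag{5}$$
Hence $s'\in P(w)$, and therefore
$$(h+s_u)/p\preceq s_w,\qquad\delta_u\preceq\delta_w.\tag{6}$$
In particular, $M_{wu}\ne0$ implies $\rho(w)\ge\rho(u)$.

**Lemma.** *For every finite $U\subset\mathbb Z^n_{>0}$, the determinant $\Delta_U=\det(M_{wu})_{w,u\in U}$ is nonzero and $\hat A$-homogeneous.*

*Proof.* A term of the expanded determinant is given by a permutation $\sigma$ of $U$ and a monomial $z^{h_u}$ of $M_{\sigma(u),u}$ for each $u$. Summing (4) over $u$ gives $\hat A\sum h_u=(p-1)\hat A\sum s_u$. This proves homogeneity.

Summing (6) gives
$$\sum_uh_u\preceq(p-1)\sum_us_u,$$
with equality only if $h_u=ps_{\sigma(u)}-s_u$ for every $u$.

Suppose equality holds. Then $s_{\sigma(u)}-s_u=h_u-(p-1)s_{\sigma(u)}$ is integral. Both points lie in $[0,1]^m$. A coordinate of their difference can equal $-1$ only if that coordinate is $0$ in $s_{\sigma(u)}$ and $1$ in $s_u$. The same coordinate of $h_u$ would then be $-1$, which is impossible.

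Thus $s_{\sigma(u)}\ge s_u$. By (5) these points have the same coordinate sum, so they are equal. Again by (5), $\sigma(u)=As_u+y_u=u$.

So the monomial $z^{(p-1)\sum s_u}$ can arise only from $\sigma=\mathrm{id}$ and $h_u=(p-1)s_u$. This choice satisfies (4), so the monomial occurs with nonzero coefficient. ∎

### Step 3. Choosing the sets $U$

Fix $\lambda\in\Lambda$. Let $\Gamma_\lambda$ be the finite set of $u$ such that $\rho(u)=\lambda$ and $\chi_u$ is a minimal generator of $W_\lambda$. These monomials generate $W_\lambda$ modulo $V_\lambda$. Whenever $\rho(u)=\lambda$, we have
$$\theta_u:=\Phi(\Theta_u|_{z=\gamma})=\sum_wM_{wu}(\gamma)^{1/p}\chi_w\ \in\ \Phi(\mathfrak b^{(p-1)\lambda}W_\lambda)\cap W_\lambda.$$
We choose a finite set $U_\lambda$ so that $\Delta_{U_\lambda}(\gamma)\ne0$ implies
$$W_\lambda\subseteq\Phi(\mathfrak b^{(p-1)\lambda}W_\lambda)+V_\lambda.\tag{7}$$
An empty determinant is $1$.

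*Global case, $\varepsilon=1$.* Let $U_\lambda=\{u:\rho(u)=\lambda,\ |y_u|\le N\}$, with $N$ large enough that $U_\lambda\supseteq\Gamma_\lambda$. This set is finite, because $u=As_u+y_u$ and $s_u\in[0,1]^m$.

Suppose $u\in U_\lambda$ and $M_{wu}\ne0$. By (6), either $\rho(w)>\lambda$, or else $\rho(w)=\lambda$ and $|y_w|\le|y_u|$. So modulo $V_\lambda$, the element $\theta_u$ involves only the $\chi_w$ with $w\in U_\lambda$. Inverting the matrix gives (7). Put $H_p=\prod_\lambda\Delta_{U_\lambda}$.

*Local case, $\varepsilon=-1$.* Take $U_\lambda=\Gamma_\lambda$. The $\chi_w$ with $w\in\Gamma_\lambda$ form a basis of $W_\lambda/(\mathfrak mW_\lambda+V_\lambda)$, and all other monomials of $W_\lambda$ map to zero there. If the determinant is nonzero at $\gamma$, the $\theta_u$ also form a basis. Nakayama's lemma gives (7) in $R_{\mathfrak m}$. Put $H_p^\circ=\prod_\lambda\Delta_{\Gamma_\lambda}$.

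By the Lemma, $H_p$ and $H_p^\circ$ are nonzero and $\hat A$-homogeneous.

### Step 4. The lower bound

Work in $R$ or in $R_{\mathfrak m}$, and assume (7) for all $\lambda\in\Lambda$. We show by descending induction on $\lambda$ that
$$W_\lambda\subseteq\tau(\mathfrak b^t)\qquad(0\le t<\lambda).\tag{8}$$
We know that $V_\lambda\subseteq\tau(\mathfrak b^t)$ for $t<\lambda$, by induction or because $V_r=0$.

Put $t_i=\lambda(1-p^{-i})$, so that $t_0=0$ and $t_{i+1}=((p-1)\lambda+t_i)/p$. Certainly $W_\lambda\subseteq\tau(\mathfrak b^{t_0})=(1)$. If $W_\lambda\subseteq\tau(\mathfrak b^{t_i})$, then (7) and (2) give $W_\lambda\subseteq\tau(\mathfrak b^{t_{i+1}})$. Since $t_i\to\lambda$, this proves (8).

Thus $V_t\subseteq\tau(\mathfrak b^t)$ for all $t\ge0$. By (2), $\mathfrak b^lV_{t-l}\subseteq\tau(\mathfrak b^t)$ for $l\le t$. For $l>t$, use $\mathfrak b^l\subseteq\tau(\mathfrak b^l)\subseteq\tau(\mathfrak b^t)$. Together with Step 1, this proves (1).

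Now let $p>(r-1)D$. For $t<1$ we have $t+\frac{r-1}{p-1}<1+\frac1D$. So (8) and (K1) give $V_1=W_{1+1/D}\subseteq\mathfrak b^{[t]}$. Repeat the descending induction starting at $\lambda=1$, with (3) in place of (2). This is allowed because $(p-1)\lambda<p$ and $t_i<1$. We obtain
$$V_t\subseteq\mathfrak b^{[t]}\subseteq\tau(\mathfrak b^t)=V_t\qquad(0\le t<1).$$

### Step 5. Factorization over compact faces

Let $\varepsilon=-1$. On $\Gamma_\lambda$, draw an arrow $u\to w$ when $M_{wu}\ne0$. The matrix is block triangular with respect to the strongly connected components $C$ of this graph. So $\Delta_{\Gamma_\lambda}=\prod_C\Delta_C$, and each $\Delta_C$ is $\hat A$-homogeneous by the Lemma.

By (6), $\delta_u$ is constant on $C$, say $\delta_u=(-y,\mu)$. Consider the polyhedron
$$Q=\{As:s\ge0,\ Es=\mu\}+\mathbb R^n_{\ge0},$$
and fix $w_0\in C$. The point $w_0-y=As_{w_0}$ is coordinatewise minimal in $Q$. Otherwise some $s\in P(w_0)$ would have $|s|=|s_{w_0}|$ and $|As|<|As_{w_0}|$, contrary to the choice of $s_{w_0}$.

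Choose a linear form $\omega\ge0$ whose minimum on $Q$ is attained exactly on the smallest face containing $w_0-y$. If $\omega_i=0$, that face is stable under adding the $i$-th unit vector. Its relative interior point $w_0-y$ would then not be minimal. Hence $\omega\in\mathbb R^n_{>0}$.

Let $u\to w$ be an arrow in $C$, and let $z^h$ occur in $M_{wu}$. By (5),
$$w-y=\frac{p-1}p\cdot\frac{Ah}{p-1}+\frac1p\,(u-y).$$
This is a convex combination of two points of $Q$. So if $\omega$ is minimized at $w-y$, it is also minimized at $u-y$ and at $Ah/(p-1)$. The latter means that $h$ is supported in $S_\omega$.

Every element of $C$ has a path to $w_0$ inside $C$, so this applies to every arrow of $C$. Thus $\Delta_C$ involves only the variables indexed by $S_\omega$. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Let $H$ denote $H_p$ in case (a) and $H_p^\circ$ in case (b). We may replace $B$ by its localization at a nonzero element.

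For each of the finitely many relevant sets $S$, the map $\mathbb Z[L_S]\to B$ sending $b$ to $\gamma^b$ is injective by hypothesis. By generic flatness we may assume that these maps are flat. Then $\mathbb F_p[L_S]\to B/pB$ is flat, so it sends nonzero elements to nonzerodivisors.

A nonzero $\hat A$-homogeneous polynomial in the variables indexed by $S$ is a monomial times a nonzero element of $\mathbb F_p[L_S]$. Hence $H(\gamma)$ is a nonzerodivisor in $B/pB$ for every prime $p\equiv1\pmod D$. It is a unit if the relevant lattices are zero.

Let $T$ be the finite set consisting of $\frac1D\mathbb Z\cap[0,r]$ and the jumping numbers of $\mathcal J(\mathfrak b^t)$ in $[0,r]$. Localize $B$ so that the equality in (K2) holds for all $t\in T$ at all closed points. Also invert the primes $p\le(r-1)D$.

Let $\mathfrak q$ be a closed point of characteristic $p\equiv1\pmod D$ at which $H(\gamma)\ne0$. Its residue field is finite, so Theorem 1 applies. In case (b), read what follows in the local ring at the origin.

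By (1), $\tau(\mathfrak b_{\mathfrak q}^t)$ is constant on each interval $[t',t'')$ between consecutive elements of $T$. So is $\mathcal J(\mathfrak b^t)_{\mathfrak q}$. They agree at $t'$, and hence for all $t<r$. For $t\ge r$ we have $V_t=0$, so (1) gives $\tau(\mathfrak b_{\mathfrak q}^t)=\mathfrak b_{\mathfrak q}\tau(\mathfrak b_{\mathfrak q}^{t-1})$. By (K3), the two families agree for all $t$. The assertion about Frobenius powers follows from Theorem 1.

It remains to see that such points are dense. A nonempty open set $O\subseteq\operatorname{Spec}B$ meets the fibre over every large prime. By Dirichlet's theorem, choose such a prime with $p\equiv1\pmod D$. The locus $H(\gamma)\ne0$ is dense and open in that fibre, so it contains a closed point of $O$. ∎

## 5. Proof of Theorem 3

### Part (a)

Write $\mathfrak a$ for $\mathfrak a_p$. Its Frobenius powers are monomial ideals. Put
$$T_p(u)=\sup\{t\in[0,1):\chi_u\in\mathfrak a^{[t]}\}\in(0,1].$$
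For $0\le t<1$, right constancy shows that $\chi_u\in\mathfrak a^{[t]}$ if and only if $t<T_p(u)$.

**A finite recursion.** Let $\beta$ be an integer larger than every entry of $A$, and let $\Omega=\{1,\dots,\beta\}^n$. For $j<q$, the ideal $\mathfrak a^{[j]}$ is generated by monomials $x^{Ah}$ with $|h|=j$. Moreover, $\chi_u\in\Phi^e(x^{Ah}R)$ if and only if $Ah<qu$. This inequality is automatic in each coordinate where $u_i\ge\beta$. So for $t<1$, the ideal $\mathfrak a^{[t]}$ is generated by monomials $\chi_u$ with $u\in\Omega$.

Let $0\le l<p$ and $0\le t<1$. By (3), $\chi_u\in\mathfrak a^{[(l+t)/p]}$ if and only if $\chi_{pu}\in\mathfrak a^l\mathfrak a^{[t]}$. This means that there are $h\in\mathbb N^m$ and $v\in\Omega$ with
$$|h|=l,\qquad Ah+v\le pu,\qquad t<T_p(v).$$
For $u,v\in\Omega$ and any integer $p\ge\beta$, prime or not, define
$$\nu_p(u,v)=\max\{|h|:h\in\mathbb N^m,\ Ah\le pu-v,\ |h|\le p-1\}.$$
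For primes $p\ge\beta$ we obtain
$$T_p(u)=\max_{v\in\Omega}\frac{\nu_p(u,v)+T_p(v)}p.\tag{9}$$

**Stabilization.** Put $c_p(u,v)=p\rho(u)-\nu_p(u,v)-\rho(v)\in\frac1D\mathbb Z$. Let $h$ attain $\nu_p(u,v)$, and let $s_u,s_v$ be vertices attaining $\rho(u),\rho(v)$.

Since $(h+s_v)/p\in P(u)$, we have $c_p(u,v)\ge0$. The integer vector $h+Ds_u$ is admissible for $\nu_{p+D}(u,v)$, so $c_{p+D}(u,v)\le c_p(u,v)$. A nonincreasing sequence in $\frac1D\mathbb N$ is eventually constant. Hence $c_p(u,v)=c(u,v)$ is independent of large $p$ in the given class.

**Solving the recursion.** Equation (9) now reads
$$\rho(u)-T_p(u)=\min_{v\in\Omega}\frac{c(u,v)+\rho(v)-T_p(v)}p.\tag{10}$$
Iterating gives
$$\rho(u)-T_p(u)=\min\sum_{i\ge1}c(u_{i-1},u_i)\,p^{-i},$$
where the minimum is over all sequences $u=u_0,u_1,\dots$ in $\Omega$.

If $p>1+D\max c$, these sums are ordered exactly as the sequences $(c(u_{i-1},u_i))_i$ are ordered lexicographically. So the minimizing sequence $(c_i(u))_i$ is independent of $p$.

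Fix one such $p$, and choose a minimizer $v=\pi(u)$ in (10) for each $u$. The orbit $u,\pi(u),\pi^2(u),\dots$ attains the minimum. Since $\Omega$ is finite, $(c_i(u))_i$ is eventually periodic. This proves the formula.

Each $T_p(u)$ is therefore a rational function of $p$. The relative order of finitely many rational functions is eventually constant, which gives the last assertion. ∎

### Part (b)

Choose generators $g_i\in\mathbb Z[x]$ and put $G=\sum z_ig_i$. By (A), it suffices to treat the $F$-jumping numbers of $G_p$ in $(0,1]$. By (K4), there are at most $L$ of them, with $L$ independent of $p$.

Let $\mu=\sum_{i\ge1}d_ip^{-i}$ be one of them, in its nonterminating base $p$ expansion. Write $\mu=(d_1+\mu')/p$ with $\mu'\in(0,1]$. By the principal case of (2), $\mu'$ is again an $F$-jumping number. So the digit sequence is eventually periodic, with preperiod and period at most $L$.

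We next use the congruence argument of [MTW]. Since $d_1/p<\mu\le(d_1+1)/p$, the ideal $J=(G_p^{d_1+1})^{[1/p]}$ is strictly smaller than $(G_p^{d_1})^{[1/p]}$. Hence $G_p^{d_1}\notin J^{[p]}$.

For $p\gg0$, reduce (K6) modulo $p$ and set $s=d_1$. Derivations preserve $J^{[p]}$, so $b(d_1)G_p^{d_1}\in J^{[p]}$. Thus $b(d_1)\equiv0\pmod p$. The same holds for every digit $d_i$.

Write the roots of $b$ as $-c/N$, with a common denominator $N$. For $p\gg0$, each digit equals $(\alpha p-c)/N$ for one of these $c$ and an integer $1\le\alpha\le N$. So the digits come from a fixed finite set of linear polynomials in $p$.

There are only finitely many sequences of these polynomials with preperiod and period at most $L$. Each gives one rational function of $p$. ∎

## 6. Proof of Theorem 4

By (K4), there is a finite set $\Sigma\ni0,1$ containing the $F$-jumping numbers in $(0,1]$ of all nonzero polynomials of degree at most $d+1$. By (A) and (K4), we may also assume that it contains the critical exponents of $\mathfrak a$ in $(0,1)$.

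The ideals $\tau(f^t)$, $\mathfrak a^{[t]}$ and, for $t\ge1/p$, $\tau(f^{t-1/p})$ are constant on the half-open subintervals of $[0,1)$ cut out by $\Sigma\cup(\Sigma+\frac1p)$. There are finitely many such intervals. So it suffices to find a dense open set of coefficients for each single exponent $t=\kappa/q\in(0,1)$. Put $G=\sum z_ig_i$.

### Part (a)

If $t<1/p$, the hypothesis gives $\tau(f^t)=R$, and hence $\mathfrak a^{[t]}=R$. So assume $\kappa'=\kappa-q/p\ge0$.

Let $R'=k[x_1^q,\dots,x_n^q]$. Then $R[z]$ is free over $R'[z]$ on the monomials $x^b$ with $0\le b_i<q$. Let $J_j\subseteq R'[z]$ be the ideal generated by the coordinates of $G^j$ in this basis. We have $J_{j+1}\subseteq J_j$. Let $\mathfrak c\subseteq R'$ be generated by the coefficients, with respect to $z$, of the coordinates of $G^\kappa$.

Frobenius roots are computed from such coordinates [BMS1, Proposition 2.5]. The $z$-coefficients of $G^\kappa$ generate $\mathfrak a^{[\kappa]}$ [HTW, Proposition 3.5]. Hence the isomorphism $R\to R'$, $g\mapsto g^q$, carries $\tau(f^{j/q})$ to the specialization $J_j(\gamma)$, and carries $\mathfrak a^{[t]}$ to $\mathfrak c$.

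Put $\widetilde R=R'\otimes_kk(z)$. Apply generic freeness over $k[z]$ to $R'[z]/J_{\kappa'}$ and $J_{\kappa'}/J_\kappa$. If $J_{\kappa'}\widetilde R\ne J_\kappa\widetilde R$, then $J_{\kappa'}(\gamma)\ne J_\kappa(\gamma)$ for general $\gamma$. In that case $f$ has a jumping number in $(t-\frac1p,t]$, and there is nothing to prove.

So assume $J_{\kappa'}\widetilde R=J_\kappa\widetilde R$, and call this ideal $J$. Let $\partial_i^{(j)}$ be the $j$-th Hasse derivative in $z_i$, extended to $\widetilde R$. We have
$$\partial_i^{(j)}G^\kappa=\binom\kappa j g_i^{\,j}G^{\kappa-j}.$$
So for $j\le q/p$, this operator sends the generators of $J_\kappa$ into $J_{\kappa'}$. By the Leibniz rule, these operators preserve $J$.

Every $\partial_i^{(j)}$ with $j<q$ is a nonzero scalar times a product of operators $\partial_i^{(p^l)}$ with $p^l\le q/p$. Thus it also preserves $J$.

The coordinates of $G^\kappa$ are forms of degree $\kappa<q$ in $z$. For $|h|=\kappa$, the operator $\prod_i\partial_i^{(h_i)}$ extracts the coefficient of $z^h$. Therefore $\mathfrak c\subseteq J$.

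Clearing denominators gives $\mathfrak c\subseteq J_\kappa(\gamma)$ for general $\gamma$. That is, $\mathfrak a^{[t]}\subseteq\tau(f^t)$. The reverse inclusion always holds. The bound on the measure follows from (K4). ∎

### Part (b)

Let $X=\mathbb A^n\setminus V(\mathfrak a^{[t]})$. Let $\mathcal L$ be the affine space of tuples $\ell=(\ell_1,\dots,\ell_m)$, and write $f_\ell=\sum\ell_ig_i$. The set
$$\{(\ell,P)\in\mathcal L\times X: f_\ell^\kappa\in\mathfrak m_P^{[q]}\}$$
is closed, since it is defined by the vanishing of Taylor coefficients. By Chevalley's theorem, the set $\mathcal L^\circ$ of those $\ell$ for which $\tau(f_\ell^t)$ is trivial on $X$ is constructible.

By (A), $\tau(G^t)$ is trivial on $X\times\mathbb A^m$. Equivalently, the pair $(X\times\mathbb A^m,\,t\operatorname{div}G)$ is strongly $F$-regular. Applying (K5) $m$ times gives a Zariski dense set of $m$-tuples of hyperplanes in $\mathbb A^{n+m}$ on whose intersection the pair remains strongly $F$-regular.

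For a dense open set of tuples, the intersection is the graph $z=\ell(x)$ of a unique $\ell\in\mathcal L$. The resulting morphism to $\mathcal L$ is surjective, and the restricted pair is $(X,t\operatorname{div}f_\ell)$. So $\mathcal L^\circ$ is dense. Being constructible, it contains a dense open set.

For $\ell$ in that set, $V(\tau(f_\ell^t))\subseteq V(\mathfrak a^{[t]})$. The reverse inclusion follows from $\tau(f_\ell^t)\subseteq\mathfrak a^{[t]}$. All the thresholds in the statement are at most $1$, so they are determined by these zero loci for $t<1$. ∎
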